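\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{setting}[thm]{Setting}
\newtheorem{recollect}[thm]{Recollections}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PSh}{\mathscr{P}}
\newcommand{\spc}{\mathrm{Spc}}
\newcommand{\cat}{\mathrm{Cat}}
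\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\func}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\colim}{colim}

\title[The fibration theorem for Poincar\'e duality pairs]{A short proof of the fibration theorem for Poincar\'e duality pairs of $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57P10, 55R05, 18N60}
\keywords{Poincar\'e--Lefschetz duality, fibration theorem, twisted ambidexterity}

\begin{document}

\begin{abstract}
We give a short proof of the fibration theorem of Bianchi, Hilman, Kirstein and Kremer. The theorem characterises Poincar\'e duality for a fibred pair of $\infty$-categories in terms of its base and fibres, and it contains the fibration theorem for Poincar\'e ads. We compute the fibrewise cohomology of a representable presheaf, using only ordinary Kan extensions. The result is a product formula for classifying systems which assumes no Poincar\'e duality, and both implications of the theorem are read off from it. The tameness hypothesis of the original statement turns out to be unnecessary.
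\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a fibration of connected, finitely dominated spaces, the total space satisfies Poincar\'e duality exactly when the base and the fibre do \cite{Gottlieb,Klein}. Bianchi, Hilman, Kirstein and Kremer \cite[Thm.~6.4.3]{BHKK} extended this to pairs of $\infty$-categories, with coefficients in any stable presentably symmetric monoidal $\infty$-category $\sC$. Their theorem covers Poincar\'e pairs, triads and all higher ads at once. Its proof relies on Morita theory internal to an $\infty$-topos.

In this article we prove the theorem by a direct computation with presheaves. The only external inputs are the standard facts about $\infty$-categories recalled in \S\ref{subsec:recollections}.

\subsection{Motivation}
Poincar\'e duality for a pair $(\X,\partial\X)$ is a condition on its \textit{classifying system} $\omega_{\X,\partial\X}\colon\X\to\sC$, which sends $x$ to the relative cohomology of the presheaf $\map_\X(-,x)\otimes\unit$. Given a fibration $p\colon\E\to\B$, one can compute this cohomology in two stages, first along the fibres and then along the base.

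Fix $e\in\E$. On the fibre $\E_b$, the presheaf represented by $e$ decomposes as
\[
\map_\E(-,e)|_{\E_b}\simeq\colim_{u\in\map_\B(b,pe)}\map_{\E_b}(-,u^*e).
\]
Suppose that the cohomology of the fibres commutes with colimits, and that the transport functors $u^*$ are equivalences of pairs. Then every term on the right has the same relative cohomology, namely the value $w$ at $e$ of the classifying system of the fibre through $e$. One therefore expects the first stage to give $\map_\B(-,pe)\otimes w$, and the second to give $\omega_{\B,\partial\B}(pe)\otimes w$. Our proof consists in carrying out this computation naturally in $b$ and $e$.

\subsection{Summary of the results}
Let $(\B,\partial\B)$ be a pair of $\infty$-categories. Let $p\colon(\E,\partial_v\E)\to\B$ be a family of pairs whose transport functors are equivalences, that is, a \textit{special $\B$-pair} in the language of \cite{BHKK}. Put $\partial\E=\partial_v\E\cup p^{-1}(\partial\B)$. The remaining terms, including the finiteness condition called twisted ambidexterity, are defined in \S\ref{subsec:pairs}.

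\begin{alphThm}[Precise version in Theorem~\ref{thm:fibration}]\label{thm:A}
Suppose that the base pair and all fibre pairs are twisted ambidextrous. Then so is $(\E,\partial\E)$, and
\[
\omega_{\E,\partial\E}\simeq\omega_v\otimes p^*\omega_{\B,\partial\B},
\]
where $\omega_v$ restricts on each fibre to the classifying system of that fibre. If the base and the fibres are Poincar\'e, then $(\E,\partial\E)$ is Poincar\'e and the same formula holds for dualising systems. Conversely, if $(\E,\partial\E)$ is Poincar\'e and $p$ is essentially surjective, then the base and the fibres are Poincar\'e.
\end{alphThm}

This contains \cite[Thm.~6.4.3]{BHKK}, where the base is also required to be \textit{tame}, meaning that $\B\setminus\partial\B$ is final in $\B$. The fibration theorem for ads \cite[Thm.~E]{BHKK} follows as Corollary~\ref{cor:ads}.

The proof is shorter because the product formula is established once, before anything is known to be invertible. In \cite[\S6.4]{BHKK} a product formula is derived three times, under different extra hypotheses: when both factors invert morphisms, when the base is a space, and when the fibres are Poincar\'e. The converse implication there doubles the base, localises it to a space to obtain duality for the fibres, and returns to the original base through a cofinality argument for twisted arrow categories. These steps rest in turn on parametrised Morita theory, a coend formula, and the construction of cofree parametrised coefficients. None of these ingredients enters our proof.

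\subsection{Historical remarks}
For finite complexes the fibration theorem was proved by Gottlieb \cite{Gottlieb}. Klein \cite[Cor.~F]{Klein} gave a homotopy theoretic proof for finitely dominated spaces, based on the multiplicativity of his dualising spectrum in group extensions. The strategy of deducing both implications from a product formula is his. Our two-stage computation is the analogue, for $\infty$-categories, of taking homotopy fixed points first for a normal subgroup and then for the quotient. Klein, Qin and Su \cite[Thm.~G]{KQS} treated the case in which base and fibre are pairs of spaces. Twisted ambidexterity is due to Cnossen \cite{Cnossen}, and Hilman, Kirstein and Kremer \cite{HKK} used it to prove an equivariant fibration theorem.

The closest earlier work is \cite{BHKK}, from which we take the definitions and the statement. Several elementary steps are common to the two proofs, and we prove them again here. Lemma~\ref{lem:closure} collects closure properties like those of \cite[\S4.2]{BHKK}. Lemma~\ref{lem:basechange} follows the argument of \cite[Lem.~6.2.4]{BHKK}, and Lemma~\ref{lem:fubini} is \cite[Obs.~6.4.5]{BHKK}. The new step is Proposition~\ref{prop:representables}.

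\subsection{Overview}
We fix notation in \S\ref{sec:preliminaries} and carry out the main computation in \S\ref{sec:fibrewise}. The fibration theorem and its consequences for diagrams of spaces are deduced in \S\ref{sec:fibration}. The original statement is phrased in parametrised language, so in Appendix~\ref{sec:comparison} we unwind that language and check that our statement contains it.

\section{Preliminaries}\label{sec:preliminaries}
Throughout, $\sC$ is a stable presentably symmetric monoidal $\infty$-category with unit $\unit$. For a small $\infty$-category $\X$ we write $|\X|$ for its classifying space and $\PSh(\X)=\func(\X\op,\sC)$. A functor $f$ induces adjoint functors $f_!\dashv f^*\dashv f_*$ on presheaves, and $\X_*\colon\PSh(\X)\to\sC$ denotes the limit. For a space $K$ and $c\in\sC$ we put $K\otimes c=\colim_Kc$. The Yoneda functor $y_\X\colon\X\to\PSh(\X)$ sends $x$ to $\map_\X(-,x)\otimes\unit$.

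\subsection{Recollections on Kan extensions}\label{subsec:recollections}
We use straightening freely, as well as the fact that every functor to a space is both a cartesian and a cocartesian fibration. A full subcategory of $\X$ is \textit{left closed} if it is the preimage of $0$ under a functor $\X\to[1]$. We need the following three standard facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} \textbf{Kan extensions along fibrations.} Let $f\colon\X\to\A$ be a functor and $M\in\PSh(\X)$. If $f$ is a cocartesian fibration, the counit exhibits $(f_*M)(a)$ as the limit of $M|_{\X_a}$. If $f$ is a cartesian fibration, the unit exhibits $(f_!M)(a)$ as the colimit of $M|_{\X_a}$. This is the pointwise formula \cite[\S4.3.3]{HTT}, since $\X_a\to\X\times_\A\A_{/a}$ is a right adjoint in the first case and $\X_a\to\X\times_\A\A_{a/}$ is a left adjoint in the second.

\item\label{R2} \textbf{Right fibrations.} Let $k\colon\T\to\A$ be the right fibration classified by a presheaf of spaces $Z$. Then $k_!\unit\simeq Z\otimes\unit$, and by \ref{R1} the projection map $k_!k^*N\to Z\otimes N$ is an equivalence for all $N\in\PSh(\A)$. A map $Z'\to Z$ unstraightens to a right fibration $r\colon\T'\to\T$. The latter is classified by a presheaf $m$ on $\T$ whose values are the fibres of $Z'\to Z$, and
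\[
k_!(m\otimes\unit)\simeq k_!r_!\unit\simeq Z'\otimes\unit.
\]

\item\label{R3} \textbf{Unions.} If $\Y,\Y'\subseteq\X$ are left closed, then, omitting restrictions from the notation,
\[
(\Y\cup\Y')_*\simeq\Y_*\times_{(\Y\cap\Y')_*}\Y'_*.
\]
Indeed, a simplex of the quasicategory $\X$ lies in a left closed subcategory exactly when its last vertex does. Hence $\Y\cup\Y'$ is the pushout of simplicial sets $\Y\amalg_{\Y\cap\Y'}\Y'$. A limit indexed by a pushout along a monomorphism is the pullback of the three limits \cite[Prop.~4.4.2.2]{HTT}.
\end{enumerate}

\subsection{Poincar\'e duality pairs}\label{subsec:pairs}
The following notions are those of \cite[\S4.2]{BHKK}, with $\sC$ suppressed from the terminology.

\begin{defn}
A \textit{pair} $(\X,\partial\X)$ consists of a small $\infty$-category and a left closed subcategory $i\colon\partial\X\to\X$. Its \textit{relative cohomology} and its \textit{classifying system} are
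\[
(\X,\partial\X)_*=\fib(\X_*\to\partial\X_*i^*),\qquad
\omega_{\X,\partial\X}=(\X,\partial\X)_*\circ y_\X\colon\X\to\sC.
\]
We call $\X$ \textit{twisted ambidextrous} if $\X_*$ commutes with colimits and with tensors. The latter means that the canonical map $\X_*(M)\otimes c\to\X_*(M\otimes c)$ is an equivalence for all $M\in\PSh(\X)$ and $c\in\sC$. A pair is twisted ambidextrous if both $\X$ and $\partial\X$ are. By stability, its relative cohomology then also commutes with colimits and tensors.
\end{defn}

\begin{defn}\label{defn:poincare}
A functor $\omega\colon\X\to\sC$ is \textit{invertible} if it factors through $\Pic(\sC)$, that is, if it sends objects to invertible objects and morphisms to equivalences. It then factors through $|\X|$ and determines a presheaf
\[
\omega^\dagger\colon\X\op\to|\X|\op\simeq|\X|\to\sC.
\]
A pair is \textit{Poincar\'e} if it is twisted ambidextrous and $\omega_{\X,\partial\X}$ is invertible. Its \textit{dualising system} is then $D_{\X,\partial\X}=\omega_{\X,\partial\X}^\dagger$.
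\end{defn}

By construction, $(-)^\dagger$ commutes with restriction and with tensor products.

\begin{lem}\label{lem:closure}
The following $\infty$-categories are twisted ambidextrous:
\begin{enumerate}[label=(\arabic*)]
\item finite posets and compact spaces;
\item the source of a cocartesian fibration $f\colon\X\to\A$ whose base and fibres are twisted ambidextrous;
\item the union of two left closed subcategories, if they and their intersection are twisted ambidextrous.
\end{enumerate}
\end{lem}
\begin{proof}
Colimit functors and the functors $-\otimes c$ are exact, so they commute with finite limits. This gives (3), by \ref{R3}, and it gives (1) for finite posets and finite spaces. A compact space is a retract of a finite space, and so its comparison maps for colimits and tensors are retracts of equivalences. In (2), the functor $f_*$ commutes with colimits and tensors by \ref{R1}, and hence so does $\X_*\simeq\A_*f_*$.
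\end{proof}

\section{Fibrewise cohomology}\label{sec:fibrewise}
In this section we fix a space $S$, a pair $(\F,\partial\F)$ and a functor $\F\to S$, and we assume that all fibre pairs $(\F_s,\partial\F_s)$ are twisted ambidextrous. We first show that cohomology along the fibres commutes with two operations. We then evaluate it on representable presheaves by building these out of the same two operations.

\subsection{Basechange}

\begin{nota}
For a small $\infty$-category $\A$ over $S$, put $\F_\A=\A\times_S\F$ and $\partial\F_\A=\A\times_S\partial\F$. Write $p_\A$ and $q_\A$ for their projections to $\A$, which are cocartesian fibrations, and $i\colon\partial\F_\A\to\F_\A$ for the inclusion. The \textit{fibrewise relative cohomology} is the functor
\[
R_\A=\fib\big((p_\A)_*\to(q_\A)_*i^*\big)\colon\PSh(\F_\A)\longrightarrow\PSh(\A).
\]
For a functor $f\colon\A'\to\A$ over $S$, we write $\tilde f\colon\F_{\A'}\to\F_\A$ for its pullback.
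\end{nota}

\begin{lem}\label{lem:basechange}
Let $f\colon\A'\to\A$ be a functor over $S$.
\begin{enumerate}[label=(\arabic*)]
\item The Beck--Chevalley map $f^*R_\A\to R_{\A'}\tilde f^*$ is an equivalence.
\item If $f$ is a right fibration, there is an equivalence $f_!R_{\A'}\simeq R_\A\tilde f_!$.
\end{enumerate}
\end{lem}
\begin{proof}
At an object of $\A'$ lying over $s\in S$, \ref{R1} identifies both sides of (1) with the relative cohomology of the fibre $(\F_s,\partial\F_s)$. This proves (1).

For (2), let $M\in\PSh(\F_{\A'})$. The unit $\eta\colon M\to\tilde f^*\tilde f_!M$ and (1) give a natural map
\[
\phi\colon R_{\A'}M\longrightarrow R_{\A'}\tilde f^*\tilde f_!M\simeq f^*R_\A\tilde f_!M.
\]
Fix $a\in\A$ over $s\in S$, and let $K$ be the space $f^{-1}(a)$. By \ref{R1}, the adjoint of $\phi$ is an equivalence at $a$ if $\phi|_K$ is a colimit cocone. Over $a$, the functor $\tilde f$ is the projection $K\times\F_s\to\F_s$. Thus $\eta$ restricts to a cocone
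\[
M|_{\{u\}\times\F_s}\longrightarrow(\tilde f_!M)|_{\F_s},\qquad u\in K,
\]
in $\PSh(\F_s)$. This is a colimit cocone, by \ref{R1} for the right fibration $\tilde f$. Beck--Chevalley maps are compatible with composition, so (1) identifies $\phi|_K$ with the image of this cocone under $(\F_s,\partial\F_s)_*$. That functor preserves colimits by assumption.
\end{proof}

\subsection{Representable presheaves}
Let $\lambda\colon\B\to S$ be any functor from a small $\infty$-category. Write $\E=\F_\B$, with projections $p\colon\E\to\B$ and $\ell\colon\E\to\F$. To obtain a formula which is natural in the representing object, we make that object part of the base. So we regard $\B\times\E\op$ as lying over $S$ through its first factor. Then $\F_{\B\times\E\op}=\E\times\E\op$, and the Yoneda functor is an object
\[
y_\E\in\func(\E,\PSh(\E))=\PSh(\F_{\B\times\E\op}).
\]

\begin{constr}\label{constr:kernel}
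Let $k\colon\T_\B\to\B\times\E\op$ be the right fibration classified by $(b,e)\mapsto\map_\B(b,pe)$. Its pullback $\tilde k\colon\F_{\T_\B}\to\E\times\E\op$ is classified by $(x,e)\mapsto\map_\B(px,pe)$. By \ref{R2}, the fibres of the natural map $\map_\E(x,e)\to\map_\B(px,pe)$ form a presheaf of spaces on $\F_{\T_\B}$. Tensoring it with $\unit$ gives $h_\B\in\PSh(\F_{\T_\B})$, with values
\[
h_\B(x,e,u\colon px\to pe)=\big(\map_\E(x,e)\times_{\map_\B(px,pe)}\{u\}\big)\otimes\unit,
\]
and \ref{R2} provides an equivalence
\begin{equation}\label{eq:pushforward}
y_\E\simeq\tilde k_!h_\B.
\end{equation}
\end{constr}

This construction applies in particular to $\B=S$, where $\E=\F$. In that case the projection $\T_S\to\F\op$ is an equivalence, because it is a right fibration whose fibres are the contractible spaces $S_{/s}$.

\begin{defn}\label{defn:vertical}
We put $\bar\omega=R_{\T_S}h_S\in\PSh(\T_S)\simeq\func(\F,\sC)$. The \textit{vertical classifying system} of $p$ is $\omega_v=\bar\omega\circ\ell\colon\E\to\sC$.
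\end{defn}

\begin{prop}\label{prop:representables}
There is an equivalence in $\PSh(\B)$, natural in $e\in\E$,
\[
R_\B\,y_\E(e)\simeq y_\B(pe)\otimes\omega_v(e).
\]
Moreover, $\bar\omega|_{\F_s}\simeq\omega_{\F_s,\partial\F_s}$ for every $s\in S$.
\end{prop}
\begin{proof}
Applying $\lambda$ to morphisms gives a functor $g\colon\T_\B\to\T_S$ which covers $\lambda\times\ell\op$, and which in particular lies over $S$. Since $\E=\B\times_S\F$, the square
\[
\begin{tikzcd}[row sep=14pt]
\map_\E(x,e)\ar[r]\ar[d]&\map_\F(\ell x,\ell e)\ar[d]\\
\map_\B(px,pe)\ar[r]&\map_S(\lambda px,\lambda pe)
\end{tikzcd}
\]
of presheaves on $\E\times\E\op$ is cartesian. Passing to vertical fibres, we get $h_\B\simeq\tilde g^*h_S$. Now \eqref{eq:pushforward} and the two parts of Lemma~\ref{lem:basechange} give
\begin{equation}\label{eq:main}
R_{\B\times\E\op}\,y_\E\;\simeq\;R_{\B\times\E\op}\,\tilde k_!\tilde g^*h_S\;\simeq\;k_!R_{\T_\B}\tilde g^*h_S\;\simeq\;k_!g^*\bar\omega
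\end{equation}
in $\PSh(\B\times\E\op)=\func(\E,\PSh(\B))$.

The left hand side of \eqref{eq:main} is $R_\B\circ y_\E$, because $\func(\E,-)$ preserves adjunctions and fibres are computed pointwise. On the right, $g^*\bar\omega\simeq k^*\pr_2^*\omega_v$, because $g$ covers $\lambda\times\ell\op$. By \ref{R2}, the right hand side is therefore the presheaf $(b,e)\mapsto\map_\B(b,pe)\otimes\omega_v(e)$. This proves the first claim. The second claim is the special case $\B=\{s\}$ of the first.
\end{proof}

\section{Fibred Poincar\'e duality pairs}\label{sec:fibration}
We now give the base a boundary and take cohomology along it. This yields the fibration theorem, which we then specialise to diagrams of spaces.

\subsection{The fibration theorem}

\begin{setting}\label{setting}
Let $(\B,\partial\B)$ be a twisted ambidextrous pair and put $S=|\B|$. Let $(\F,\partial\F)$ be a pair over $S$ whose fibre pairs are twisted ambidextrous. We write
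\[
\E=\F_\B,\qquad\partial_v\E=\partial\F_\B,\qquad\partial_h\E=\F_{\partial\B},\qquad\partial\E=\partial_v\E\cup\partial_h\E,
\]
and $p\colon\E\to\B$ for the projection. Since $\B\to S$ is essentially surjective, the fibres $(\E_b,\partial\E_b)$ of $(\E,\partial_v\E)\to\B$ are exactly the pairs $(\F_s,\partial\F_s)$. By Proposition~\ref{prop:representables}, the system $\omega_v$ restricts to $\omega_{\E_b,\partial\E_b}$ on $\E_b$.
\end{setting}

\begin{thm}\label{thm:fibration}
In Setting~\ref{setting} the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The pair $(\E,\partial\E)$ is twisted ambidextrous, and $\omega_{\E,\partial\E}\simeq\omega_v\otimes p^*\omega_{\B,\partial\B}$.
\item If $(\B,\partial\B)$ and all $(\E_b,\partial\E_b)$ are Poincar\'e, then so is $(\E,\partial\E)$. In this case $\omega_v$ is invertible and, with $D_v=\omega_v^\dagger$, we have
\[
D_{\E,\partial\E}\simeq D_v\otimes p^*D_{\B,\partial\B}.
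\]
\item If $(\E,\partial\E)$ is Poincar\'e, then so are all $(\E_b,\partial\E_b)$. If in addition $p$ is essentially surjective, then $(\B,\partial\B)$ is Poincar\'e as well.
\end{enumerate}
\end{thm}

Besides Proposition~\ref{prop:representables}, the proof uses two short lemmas.

\begin{lem}\label{lem:fubini}
In Setting~\ref{setting} there is an equivalence $(\E,\partial\E)_*\simeq(\B,\partial\B)_*R_\B$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:basechange}(1) for the inclusion $\partial\B\to\B$, the right hand side is the total fibre of the square of restriction maps
\[
\begin{tikzcd}[row sep=14pt]
\E_*\ar[r]\ar[d]&(\partial_v\E)_*\ar[d]\\
(\partial_h\E)_*\ar[r]&(\partial_v\E\cap\partial_h\E)_*.
\end{tikzcd}
\]
By \ref{R3}, this total fibre is the fibre of $\E_*\to\partial\E_*$.
\end{proof}

\begin{lem}\label{lem:factors}
For functors $\alpha,\beta\colon\X\to\sC$, the pointwise tensor product $\alpha\otimes\beta$ is invertible if and only if both $\alpha$ and $\beta$ are.
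\end{lem}
\begin{proof}
The ``if'' direction is clear. Suppose that $\alpha\otimes\beta$ is invertible. A tensor factor of an invertible object is invertible, so all values of $\alpha$ and $\beta$ are invertible. For a morphism $f\colon x\to x'$, the equivalence $\alpha(f)\otimes\beta(f)$ has the two factorisations
\[
\big(\alpha(f)\otimes\beta(x')\big)\circ\big(\alpha(x)\otimes\beta(f)\big)\simeq\big(\alpha(x')\otimes\beta(f)\big)\circ\big(\alpha(f)\otimes\beta(x)\big).
\]
Hence $\alpha(f)\otimes\beta(x')$ has a right inverse and $\alpha(f)\otimes\beta(x)$ has a left inverse. Tensoring with $\beta(x')$ or $\beta(x)$ is an autoequivalence of $\sC$, so $\alpha(f)$ has both inverses and is an equivalence. By symmetry, so is $\beta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
Each of $\E$, $\partial_v\E$, $\partial_h\E$ and $\partial_v\E\cap\partial_h\E$ is the source of a cocartesian fibration over $\B$ or $\partial\B$, with fibres $\F_s$ or $\partial\F_s$. So $(\E,\partial\E)$ is twisted ambidextrous by Lemma~\ref{lem:closure}(2) and (3). Naturally in $e\in\E$, we have
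\[
\begin{split}
\omega_{\E,\partial\E}(e)&\simeq(\B,\partial\B)_*R_\B\,y_\E(e)\\
&\simeq(\B,\partial\B)_*\big(y_\B(pe)\otimes\omega_v(e)\big)\simeq\omega_{\B,\partial\B}(pe)\otimes\omega_v(e).
\end{split}
\]
The first equivalence is Lemma~\ref{lem:fubini}, the second is Proposition~\ref{prop:representables}, and the third holds because $(\B,\partial\B)_*$ commutes with tensors. This proves (1).

For (2), note that since $S$ is a space, every morphism of $\F$ is the composite of an equivalence and a morphism in a fibre. The restrictions $\bar\omega|_{\F_s}\simeq\omega_{\F_s,\partial\F_s}$ are invertible, so $\bar\omega$ is invertible, and hence so is $\omega_v$. By (1), $\omega_{\E,\partial\E}$ is invertible, and applying $(-)^\dagger$ gives the formula.

For (3), part (1) and Lemma~\ref{lem:factors} show that $\omega_v$ and $p^*\omega_{\B,\partial\B}$ are invertible. Restricting the former to $\E_b$ shows that $(\E_b,\partial\E_b)$ is Poincar\'e. If the cocartesian fibration $p$ is essentially surjective, then every object and every morphism of $\B$ lifts to $\E$, so $\omega_{\B,\partial\B}$ is invertible too.
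\end{proof}

\subsection{Diagrams of spaces and ads}
Let $(H,\partial H)$ be a pair of finite posets. A diagram of spaces $X\colon H\to\spc$ is called \textit{Poincar\'e} if its unstraightening $(\int_HX,\int_{\partial H}X)$ is a Poincar\'e pair. When $H$ is the cube $\Box^m=[1]^m$ and $\partial H$ is the complement of its maximum, this is the definition of a \textit{Poincar\'e $(m+1)$-ad} in \cite{BHKK}.

Let $(V,\partial V)$ be a second pair of finite posets. Put $\B=\int_HX$ and $S=|\B|\simeq\colim_HX$, and let $Y\colon S\times V\to\spc$ be a family of $V$-diagrams. The \textit{total diagram} $Z\colon H\times V\to\spc$ is the straightening of the composite left fibration
\[
\textstyle\B\times_S\int_{S\times V}Y\longrightarrow\B\times V\longrightarrow H\times V.
\]
We give $H\times V$ the boundary $(\partial H\times V)\cup(H\times\partial V)$.

\begin{cor}\label{cor:diagrams}
Suppose that $X$ and $Y$ take values in twisted ambidextrous spaces, for instance in compact spaces. If $X$ and all $Y(s,-)$ are Poincar\'e, then so is $Z$. The converse holds if no $Y(s,-)$ is constant at the empty space.
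\end{cor}
\begin{proof}
Put $(\F,\partial\F)=(\int_{S\times V}Y,\int_{S\times\partial V}Y)$ and $\partial\B=\int_{\partial H}X$. By Lemma~\ref{lem:closure}(1) and (2), we are in Setting~\ref{setting}. The resulting pair $(\E,\partial\E)$ is the unstraightening of $Z$, and the last hypothesis says that $p$ is essentially surjective. Now apply Theorem~\ref{thm:fibration}.
\end{proof}

\begin{cor}\label{cor:ads}
Let $X\colon\Box^m\to\spc$ and $Y\colon X(1,\dots,1)\times\Box^n\to\spc$ take values in twisted ambidextrous spaces. If $X$ and all $Y(s,-)$ are Poincar\'e ads, then the total diagram is a Poincar\'e $(m+n+1)$-ad. The converse holds if no $Y(s,-)$ is constant at the empty space.
\end{cor}
\begin{proof}
This is Corollary~\ref{cor:diagrams} for cubes. Indeed, $\colim_{\Box^m}X\simeq X(1,\dots,1)$, and the boundary of $\Box^m\times\Box^n$ is the complement of its maximum.
\end{proof}

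\appendix
\counterwithin{thm}{section}
\section{Comparison with the parametrised definitions}\label{sec:comparison}
In \cite[Thm.~6.4.3]{BHKK}, the hypothesis on the fibration and the vertical factor $D_{p,q}$ are expressed through parametrised categories, that is, functors $\B\op\to\cat$. We translate them here. The proofs above do not depend on this appendix.

\begin{recollect}
The following are definitions from \cite[\S\S3.3, 6.1 and 6.3]{BHKK}.
\begin{enumerate}[label=(\alph*)]
\item A $\B$-pair $(p,q)\colon(\E,\partial_v\E)\to\B$ is the cartesian unstraightening of a functor $(\mathfrak E,\partial\mathfrak E)\colon\B\op\to\cat_{/[1]}$. It is special if this functor inverts all morphisms.
\item Coefficients are taken in the cofree parametrised category $\mathfrak c$ on $\sC$. Its defining property is that parametrised functors $\mathfrak X\to\mathfrak c$ are functors $\int\mathfrak X\to\sC$, where $\int\mathfrak X\to\B\op$ is the cocartesian unstraightening.
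\item The $\B$-pair is twisted ambidextrous if the parametrised limit functors $\mathfrak E_*$ and $\partial\mathfrak E_*$ on $\mathfrak c$-valued presheaves preserve parametrised colimits and are $\mathfrak c$-linear. Its classifying system $\omega_{p,q}\colon\mathfrak E\to\mathfrak c$ is the composite of the parametrised Yoneda functor with $(\mathfrak E,\partial\mathfrak E)_*$.
\item The dualising system attached to a classifying system $\omega$ on $\X$ is $\tau_!\sigma^*\omega$. Here $(\sigma,\tau)\colon\Tw(\X)\to\X\op\times\X$ is the left fibration classified by $\map_\X$, and $\omega$ is viewed as a presheaf on $\X\op$. The presheaf $D_{p,q}\in\PSh(\E)$ is obtained from $\omega_{p,q}$ in the same way, with $\Tw$ applied fibrewise.
\end{enumerate}
\end{recollect}

\begin{prop}
Let $(\B,\partial\B)$ be a twisted ambidextrous pair and let $(p,q)$ be a special, twisted ambidextrous $\B$-pair.
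\begin{enumerate}[label=(\arabic*)]
\item These data arise from an instance of Setting~\ref{setting}.
\item For every Poincar\'e pair, the dualising system of (d) agrees with that of Definition~\ref{defn:poincare}.
\item If the fibres of $(p,q)$ are Poincar\'e, then $D_{p,q}\simeq D_v$.
\end{enumerate}
Consequently, Theorem~\ref{thm:fibration} implies \cite[Thm.~6.4.3]{BHKK}.
\end{prop}
\begin{proof}
The functor in (a) factors through $S=|\B|$, and unstraightening over $S$ gives the pair $(\F,\partial\F)$. For a parametrised category $\mathfrak X$, put $\A=(\int\mathfrak X)\op$, so that $\int(\mathfrak X\times\mathfrak E\op)\simeq(\F_\A)\op$. By (b), parametrised functors from $\mathfrak X$ to $\mathfrak c$ form the $\infty$-category $\PSh(\A)$, and those from $\mathfrak X$ to $\mathfrak c$-valued presheaves on $\mathfrak E$ form $\PSh(\F_\A)$. Postcomposition with the diagonal $\mathfrak E^*$ is $p_\A^*$. Hence postcomposition with its right adjoint $\mathfrak E_*$ is $(p_\A)_*$. The same applies to $\partial\mathfrak E$, so postcomposition with $(\mathfrak E,\partial\mathfrak E)_*$ is $R_\A$.

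For (1), let $\mathfrak X$ be represented by $b\in\B$, so that $\A=\B_{/b}$. By (c), the functor $(p_\A)_*$ commutes with colimits and tensors. As $\A$ is weakly contractible, we have $\F_\A\simeq\A\times\E_b$. By \ref{R1}, the functor $(\E_b)_*$ is $(p_\A)_*\pr_2^*$ followed by evaluation at $\id_b$. So $\E_b$ is twisted ambidextrous, and likewise so is $\partial\E_b$.

For (2), let $\omega\colon\X\to\sC$ be invertible. Then $\sigma^*\omega\simeq\tau^*\omega^\dagger$, because the equivalence $|\X|\op\simeq|\X|$ is given by the two projections from $\Tw(|\X|)$. The functor $\tau$ is a cocartesian fibration with weakly contractible fibres $(\X_{/x})\op$. By \ref{R1}, the unit $\id\to\tau_*\tau^*$ is an equivalence, so $\tau^*$ is fully faithful. Therefore $\tau_!\sigma^*\omega\simeq\tau_!\tau^*\omega^\dagger\simeq\omega^\dagger$.

For (3), take $\mathfrak X=\mathfrak E$. Then $\A=\B\times_S\F\op$, and we write $f\colon\A\to\F\op\simeq\T_S$ for the projection. The parametrised mapping space functor of $\mathfrak E$ is by definition the straightening of the fibrewise twisted arrow fibration. Since $\Tw$ preserves pullbacks and $\Tw(S)\simeq S$, this fibration is the pullback along $\B\op\to S$ of
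\[
\Tw(\F)\longrightarrow\F\op\times_S\F\simeq(\F_{\T_S})\op.
\]
The straightening of the latter is the presheaf of spaces defining $h_S$ in Construction~\ref{constr:kernel}. Thus the parametrised Yoneda functor corresponds to $\tilde f^*h_S\in\PSh(\F_\A)$, and Lemma~\ref{lem:basechange}(1) gives
\[
\omega_{p,q}\simeq R_\A\tilde f^*h_S\simeq f^*\bar\omega.
\]
The fibrewise source and target functors
\[
\A\xleftarrow{\;\sigma_\B\;}\B\times_S\Tw(\F)\xrightarrow{\;\tau_\B\;}\E
\]
are pulled back from those of $\F$. If the fibres are Poincar\'e, then $\bar\omega$ is invertible, as we saw in the proof of Theorem~\ref{thm:fibration}(2). The equivalence $\sigma^*\bar\omega\simeq\tau^*\bar\omega^\dagger$ then pulls back to $\sigma_\B^*\omega_{p,q}\simeq\tau_\B^*D_v$. Like $\tau$, the functor $\tau_\B$ is a cocartesian fibration with weakly contractible fibres. Hence $D_{p,q}\simeq(\tau_\B)_!\tau_\B^*D_v\simeq D_v$.
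\end{proof}

\end{document}
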